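# A short proof that Nash equilibrium in network coordination and congestion games is CLS-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anagnostides, Panageas and Yan proved that it is CLS-complete to find a KKT point of a bilinear polynomial, a Nash equilibrium of a network coordination game, or a Nash equilibrium of a linear network congestion game. We give a much shorter proof of all three statements from the same two earlier theorems. The main step is one application of the chain rule. An optional appendix gives a short proof of one of those two theorems, the CLS-hardness of KKT points of quadratic programs.

## 1. The theorem and what is new

All data are rational and written in binary. A point $x\in[0,1]^m$ is a *KKT point* of $f$ if $v=\nabla f(x)$ satisfies, for every $i$,

$$x_i>0\Rightarrow v_i\le 0,\qquad x_i<1\Rightarrow v_i\ge 0. \tag{1}$$

A quadratic polynomial is *bilinear* if it has no terms $x_i^2$.

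In a *network coordination game*, the players are the vertices of a graph. Each edge pays both endpoints the same amount, determined by their two actions. A player's utility is the sum over its edges.

In a *linear network congestion game*, player $i$ chooses a simple path from $s_i$ to $t_i$ in a directed graph. An edge $e$ used by $k$ players costs each of them $\alpha_e k$. We call $\alpha_e\ge0$ the *slope* of $e$. A mixed strategy is given as a list of paths with probabilities.

**Theorem** (Anagnostides, Panageas and Yan [APY]). *The following problems are CLS-complete.*

* *(a) Find an exact KKT point of a bilinear polynomial over $[0,1]^m$.*
* *(b) Find an exact mixed Nash equilibrium of a network coordination game with two actions per player and edge payoffs in $[0,1]$.*
* *(c) Find an exact mixed Nash equilibrium of a linear network congestion game. Hardness holds even on acyclic networks.*

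**Previous work.** Daskalakis and Papadimitriou [DP] introduced CLS and left the complexity of these games open. Fearnley, Goldberg, Hollender and Savani proved CLS-completeness for KKT points of smooth functions [FGHS22], and later of quadratics with square terms [FGHS25]. Babichenko and Rubinstein [BR] proved it for games with five-player interactions.

To my knowledge, [APY] contains the only previous proof of the Theorem. Later work on polynomially bounded coefficients [DFI] cites it for the bilinear case.

**What is new.** The statement is unchanged. The proof is simpler in three ways.

1. *Removing squares.* [APY] first split each variable into two copies. They must then force the copies to agree, although positive square terms push them apart. This takes a corrected two-copy simulation, tuned coupling terms, a residual traced through four derivative formulas, and two separate agreement arguments.

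   We fix the signs before splitting. Subtracting the square of one linear form makes every square coefficient negative, and a slack variable inside that form cancels its effect on the gradient. Copies then agree automatically. We also need no grid discretization.

2. *Congestion games.* [APY] build an affine game with quadratically varying tolls, then add $O(N^5)$ auxiliary players to make it linear. We build a linear game directly, with only the original $N$ players.

3. *The starting point.* Sections 2–4 are a complete proof that cites [FGHS25], as [APY] do. The appendix replaces the hardness proof of that 48-page paper by three lemmas, starting from the same theorem of [FGHS22].

**Ideas kept from earlier work.** From [APY] we keep the "either" strategy. A copy of the instance is attached to each bit of a Max-Cut instance by slightly shifting that bit, and one decodes either from a fractional bit or from the cut. Lemma 2 uses the agreement argument that they apply to their control variables. The pairwise crossing routes of Section 4 go back to Ackermann, Röglin and Vöcking [ARV].

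## 2. The two cited theorems

A KKT point of $f$ over a polytope is a feasible $x$ with $\nabla f(x)\cdot(x'-x)\ge0$ for all feasible $x'$. Over the cube, this is condition (1).

**Fact A** [FGHS25]. *Finding an exact KKT point of a quadratic polynomial over a nonempty bounded polytope is in CLS. It is CLS-hard over $[0,1]^m$.*

**Fact B** [SY]. *Given a graph with integer edge weights, it is PLS-complete to find a cut whose weight cannot be increased by moving one vertex.*

Minus the weight of a cut $b\in\{0,1\}^n$ is the integer bilinear polynomial

$$h(b)=\sum_{q<r}w_{qr}(2b_qb_r-b_q-b_r).$$

Flipping $b_q$ changes $h$ by $(1-2b_q)\,\partial_qh(b)$. So the locally optimal cuts are exactly the Boolean KKT points of $h$. Since CLS $\subseteq$ PLS [DP], the two facts give:

> $(\ast)$ From a quadratic $p$ on $[0,1]^m$, one can compute in polynomial time an integer bilinear polynomial $h$ such that any *Boolean* KKT point of $h$ yields, in polynomial time, a KKT point of $p$.

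This says nothing about the fractional KKT points of $h$. The next section deals with them.

## 3. Removing the squares

**Lemma 1.** *Finding a KKT point of a quadratic over the cube reduces to the case in which the square of every variable has a negative coefficient.*

*Proof.* Let $p$ be a quadratic on $[0,1]^m$. Scale it by a positive constant so that the coefficient $p_{ii}$ of each square is less than $1$. Take $h$ from $(\ast)$, in $n$ variables. Let $W\ge1$ bound the sum of the absolute values of its coefficients, and put $\delta=1/(6mW)$.

For $q=1,\dots,n$, introduce variables $b_q\in[0,1]$ and $x_q\in[0,1]^m$. Define

$$F=4h(u)-\sum_q u_q^2+\delta^2\sum_q p(x_q),\qquad\text{where}\quad u_q=b_q+\delta\sum_i x_{qi}.$$

Each variable occurs in only one $u_q$, so $h(u)$ contributes no squares. Hence $b_q^2$ has coefficient $-1$, and $x_{qi}^2$ has coefficient $\delta^2(p_{ii}-1)<0$. By the chain rule,

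$$\frac{\partial F}{\partial x_{qi}}=\delta\,\frac{\partial F}{\partial b_q}+\delta^2\,\partial_ip(x_q). \tag{2}$$

Consider any KKT point of $F$.

*Suppose some $b_q$ lies in $(0,1)$.* Then $\partial F/\partial b_q=0$. By (2), $x_q$ is a KKT point of $p$.

*Suppose instead that $b$ is Boolean.* We have $\partial F/\partial b_q=4\partial_qh(u)-2u_q$, and $0\le u_r-b_r\le 1/(6W)$ for all $r$. Therefore

$$\Big|\frac{\partial F}{\partial b_q}-4\,\partial_qh(b)\Big|\le 4\cdot\frac16+2\cdot\frac76=3.$$

Since $\partial_qh(b)$ is an integer, it is either zero or has the same sign as $\partial F/\partial b_q$. So $b$ is a Boolean KKT point of $h$, and $(\ast)$ yields a KKT point of $p$. ∎

**Lemma 2.** *The case in which every square has a negative coefficient reduces to the bilinear case.*

*Proof.* Let $z_j^2$ have coefficient $-c_j<0$ in $F(z)$. For $y,y'$ in the cube, put

$$\Phi(y,y')=F\Big(\frac{y+y'}2\Big)+\sum_jc_j\Big(\frac{y_j-y'_j}2\Big)^2.$$

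This turns $-c_jz_j^2$ into $-c_jy_jy_j'$, so $\Phi$ is bilinear. Moreover,

$$\frac{\partial\Phi}{\partial y_j}-\frac{\partial\Phi}{\partial y'_j}=c_j(y_j-y'_j).$$

Suppose $y_j>y_j'$ at a KKT point. Then $y_j>0$ and $y_j'<1$, so the left side is at most $0$ by (1). The right side is positive, a contradiction. By symmetry, $y=y'$. Then $\partial\Phi/\partial y_j=\frac12\partial_jF(y)$, so $y$ is a KKT point of $F$. ∎

Lemmas 1 and 2, with Fact A, prove part (a).

## 4. The games

### Proof of (b)

Let $x_i$ be the probability that player $i$ plays action $1$, and let $U(x)$ be the sum of the expected payoffs of all edges. Then $U$ is bilinear, and $\partial_iU$ is player $i$'s gain from playing $1$ rather than $0$. So the equilibria are exactly the KKT points of $-U$. This gives membership.

For hardness, write a bilinear $\Phi$ in at least two variables as $\sum_{i<j}\Phi_{ij}(x_i,x_j)$, with each $\Phi_{ij}$ bilinear. Give edge $ij$ the payoff $\frac12-\gamma\Phi_{ij}(a_i,a_j)$ for actions $a_i,a_j$. Choose $\gamma>0$ so that all payoffs lie in $[0,1]$. Then $-U$ equals $\gamma\Phi$ plus a constant, and (a) applies. ∎

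### Proof of (c): hardness

Take a game as in (b) with $N\ge2$ players. Add edges of payoff zero to make its graph complete. Label the $2N$ pairs (player, action) by $1,\dots,2N$. For labels $r,c$ of different players, let $w_{rc}\in[0,1]$ be one minus the corresponding edge payoff.

**The network.** Give each player $i$ its own source $s_i$ and sink $t_i$. For each pair of labels $r,c$ of different players, create a *shared edge* $e_{rc}=e_{cr}$ of slope $w_{rc}$ on two new vertices.

For each label $r$ of player $i$, the *route* $R_r$ starts at $s_i$, traverses the edges $e_{rc}$ in increasing order of $c$, and ends at $t_i$. Consecutive pieces are joined by new edges, called *links*, each of which belongs to only one route. The network is acyclic, because $r+c$ increases from each shared edge to the next.

Put $M=5N^2$. Two links leave each shared edge $e_{rc}$, where $r>c$. Give the link on $R_r$ slope $M^r$, and the link on $R_c$ slope $0$.

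Let $L_r$ be the total slope of $R_r$ without its first link, so $L_r\le 2N(1+M^r)\le4NM^r$. Give that first link slope $C-L_r$, where $C=\max_rL_r$. Every route now has total slope $C$.

**Only routes are played.** Let $P\ne R_r$ be a path from $s_i$ to $t_i$ that begins with the first link of $R_r$. It first leaves $R_r$ after some shared edge $e_{rc}$, turning onto $R_c$.

* If $c>r$, it takes a link of slope $M^c$.
* If $c<r$, it must later leave $R_c$, which ends at another player's sink. It does so after some $e_{cd}$ with $d>r>c$, taking a link of slope $M^d$.

In both cases $P$ costs at least $M^{r+1}$ beyond its first link. Whatever the other players do, $R_r$ costs at most $NL_r<M^{r+1}$ beyond the same link. So $P$ is strictly dominated, and equilibria use only routes.

**The routes reproduce the game.** Suppose each player $j$ uses a route $R_{r_j}$. Then player $i$ shares exactly the edges $e_{r_ir_j}$, each with one other player. Its cost is

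$$C+\sum_{j\ne i}w_{r_ir_j}=C+N-1-(\text{its utility in the coordination game}).$$

So every equilibrium of the congestion game gives an equilibrium of the coordination game. ∎

### Proof of (c): membership

This is the standard potential argument. Let $f_i$ range over the unit flows from $s_i$ to $t_i$ with edge values in $[0,1]$. By Fact A, it is in CLS to find a KKT point of

$$\sum_e\alpha_e\Big(\sum_if_{ie}+\sum_{i<j}f_{ie}f_{je}\Big).$$

At such a point, each $f_i$ is a minimum-cost flow for the edge costs $c_{ie}=\alpha_e(1+\sum_{j\ne i}f_{je})\ge0$. A decomposition of $f_i$ into polynomially many simple paths and cycles therefore contains only shortest paths and cycles of cost zero.

These cycles use only edges with $\alpha_e=0$, so discarding them changes no $c_{je}$. The path weights then form mixed strategies under which $c_{ie}$ is player $i$'s expected cost for using $e$. They are an equilibrium. ∎

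This completes the proof of the Theorem.

---

## Appendix. A short proof of the hardness in Fact A

A reader who accepts Fact A does not need this appendix. We start from the same problem as [FGHS25].

**Fact C** [FGHS22]. *The following promise problem is CLS-hard. The input consists of $\varepsilon,L>0$ and circuits, evaluable in polynomial time, for a function $f:[0,1]^2\to\mathbb R$ and its $L$-Lipschitz gradient. The task is to find $x$ such that $v=\nabla f(x)$ satisfies the inequalities on $v$ in (1) up to $\varepsilon$.*

Write $v^+=\max(v,0)$. A *ReLU circuit* has input $x\in[0,1]^2$, gates $y_k=\ell_k^+$ for $k=1,\dots,n$, and output $\ell_{n+1}$. Each $\ell_k$ is affine in $x,y_1,\dots,y_{k-1}$.

Call $\theta\in[0,1]^n$ *admissible at $x$* if $\theta_k=1$ whenever $\ell_k>0$, and $\theta_k=0$ whenever $\ell_k<0$. Any $\theta$ defines *formal gradients* $D$ with respect to $x$, by linearity and the rule $Dy_k=\theta_kD\ell_k$. They depend only on $\theta$. Values and formal gradients are bounded by a computable number of polynomial bit length, uniformly in $x$ and $\theta$.

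Lemma 3 is a version of the backpropagation lemma of [FGHS25]. It uses their slack variables and Krentel's decreasing weights [K]. Lemmas 4 and 5 replace their "mesa" construction by Yarotsky's squaring circuit and local Taylor approximation [Y], which are known to approximate derivatives almost everywhere [GKP]. The observation we add is that this also works at the breakpoints, for every admissible $\theta$.

**Lemma 3.** *Given a ReLU circuit, the problem of finding $x$ and an admissible $\theta$ for which $v=D\ell_{n+1}$ satisfies (1) reduces to finding a KKT point of a quadratic over a cube.*

*Proof.* Treat $y_k$ and a new $z_k$ as free variables in $[0,B_k]$. Choose the $B_k$ in order, so that $|\ell_k|+1<B_k$ on the whole box. The box can be rescaled to a cube. For a small $\delta>0$, put

$$Q=\sum_{k\le n}\delta^k\Big(\tfrac12(y_k-\ell_k)^2+\tfrac12z_k^2+z_k\ell_k\Big)+\delta^{n+1}\ell_{n+1}.$$

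Set $\mu_{n+1}=\delta^{n+1}$ and, for $k\le n$,

$$\mu_k=\delta^k(\ell_k-y_k+z_k),\qquad \lambda_k=\delta^{-k}\sum_{j>k}\mu_j\frac{\partial\ell_j}{\partial y_k}.$$

Then

$$\partial_{y_k}Q=\delta^k(y_k-\ell_k+\lambda_k),\qquad \partial_{z_k}Q=\delta^k(z_k+\ell_k),\qquad \nabla_xQ=\sum_j\mu_j\nabla_x\ell_j.$$

Let $\eta\in(0,1)$ be a tolerance, specified below. Every term of $\lambda_k$ contains a factor $\delta$, so a $\delta$ of polynomial bit length ensures $|\lambda_k|\le\eta$ on the box.

At a KKT point, $y_k=(\ell_k-\lambda_k)^+$ and $z_k=(-\ell_k)^+$. Hence

$$\mu_k=\delta^k\big(\ell_k^+-(\ell_k-\lambda_k)^+\big)=\theta_k\delta^k\lambda_k.$$

Here $\theta_k\in[0,1]$ is the difference quotient of $v\mapsto v^+$ between $\ell_k-\lambda_k$ and $\ell_k$, or its right derivative at $\ell_k$ if $\lambda_k=0$. Multiply the identity

$$D\ell_j=\nabla_x\ell_j+\sum_{k<j}\frac{\partial\ell_j}{\partial y_k}\theta_kD\ell_k$$

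by $\mu_j$ and sum over $j$. The terms $\mu_kD\ell_k$ with $k\le n$ cancel, leaving $\delta^{n+1}D\ell_{n+1}=\nabla_xQ$. So $D\ell_{n+1}$ satisfies (1) at $x$.

It remains to make the gate values exact. Consider the following linear system in $(x',y')$:

* $x'\in[0,1]^2$, with $x'_i=x_i$ whenever $x_i\in\{0,1\}$;
* $y'_k=\ell_k(x',y')\ge0$ whenever $\theta_k>0$;
* $y'_k=0\ge\ell_k(x',y')$ whenever $\theta_k<1$.

The point $(x,y)$ violates each constraint by at most $\eta$. The least possible maximum violation is the value of a linear program whose size is polynomial in the circuit size, independently of $\delta$ and $\eta$. So we can fix $\eta=2^{-\mathrm{poly}}$ in advance such that this value must be $0$.

Solve the system. Then $\theta$ is admissible at $x'$. Condition (1) still holds, because a coordinate can have moved only if its component of $D\ell_{n+1}$ is zero. ∎

**Lemma 4.** *If a ReLU circuit computes $v\in[-1,1]$, then $r$ further gates compute $S_r(v)$ such that, for every admissible $\theta$,*

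$$|S_r(v)-v^2|\le4^{-r},\qquad DS_r(v)=(2v+\rho)Dv\quad\text{for some }|\rho|\le2^{1-r}.$$

*Proof.* Take $S_0=0$. Use one gate to compute $a=2v^+-v=|v|$, and set

$$S_{r+1}(v)=a-\tfrac14+\tfrac14S_r(2a-1).$$

The first bound follows by induction from $v^2=a-\frac14+\frac14(2a-1)^2$.

Admissibility gives $Da=\sigma Dv$ with $|\sigma|\le1$ and $\sigma a=v$, even when $v=0$. So, by induction,

$$DS_{r+1}(v)=\Big(1+\tfrac12\big(2(2a-1)+\rho\big)\Big)Da=\Big(2v+\frac{\sigma\rho}2\Big)Dv.\qquad∎$$

If $|v|,|v'|\le B$, then

$$vv'=B^2\Big(\big(\tfrac{v+v'}{2B}\big)^2-\big(\tfrac{v-v'}{2B}\big)^2\Big).$$

So polynomially many gates compute a product, with formal gradient $vDv'+v'Dv$, both up to any prescribed error $2^{-\mathrm{poly}}$. Repeating this a constant number of times does the same for any fixed polynomial in computed quantities.

**Lemma 5.** *Given $f,L,\varepsilon$ as in Fact C, one can construct in polynomial time a ReLU circuit with $\|D\ell_{n+1}-\nabla f(x)\|_\infty\le\varepsilon$ for every $x$ and every admissible $\theta$.*

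*Proof.* Assume $L\ge1$, and let $K=2^s$ with $s\ge1$. Put $\operatorname{clip}(v)=v^+-(v-1)^+$. Its formal gradient is $Dv$ times a number in $[0,1]$, and is zero when $v\notin[0,1]$. For now we allow exact products, with $D$ given by the product rule.

*A partition of unity.* Starting from $\xi=Kx_i$, apply $\xi\mapsto|\xi-2^k|$ for $k=s-1,\dots,0$. The result $d_i$ is the distance from $Kx_i$ to the nearest odd integer, and $\|Dd_i\|_\infty\le K$. Put

$$\varphi_{i0}=\operatorname{clip}(3d_i-1),\qquad \varphi_{i1}=1-\varphi_{i0},\qquad w_e=\varphi_{1e_1}\varphi_{2e_2}\quad(e\in\{0,1\}^2).$$

Then $w_e\ge0$, $\sum_ew_e=1$, $\sum_eDw_e=0$ and $Dw_e=O(K)$.

Call $e$ *active* if some integer point $a\equiv e\pmod2$ satisfies $\|Kx-a\|_\infty\le\frac23$. Such a point $a$ is unique and lies in $[0,K]^2$. If $e$ is inactive, then $w_e=0$ and $Dw_e=0$.

*Local approximations.* For each $e$ we build a subcircuit that needs to be correct only when $e$ is active. In that case write $a_i=2j+e_i$. Then $v=(Kx_i-e_i+1)/2$ lies in $[j+\frac16,j+\frac56]$. For $k=s-1,\dots,0$, compute

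$$\beta_k=\operatorname{clip}\big(\tfrac12+6(v-2^k)\big),\qquad v\leftarrow v-2^k\beta_k.$$

Every argument of clip lies outside $[0,1]$. So the $\beta_k$ are the binary digits of $j$, and $D\beta_k=0$.

Feed these digits into a Boolean circuit, simulated by $1-\beta$ for NOT and $(\beta+\beta'-1)^+$ for AND. Let it compute fixed-point binary approximations $\hat f,\hat g$ of $f(a/K),\nabla f(a/K)$ to accuracy $K^{-2}$. The quantities $a,\hat f,\hat g$ are affine in the bits, and their formal gradients are zero.

Put $T_e=\hat f+\hat g\cdot(x-a/K)$. For active $e$, the Lipschitz bound on $\nabla f$ gives

$$T_e-f(x)=O(L/K^2),\qquad DT_e-\nabla f(x)=O(L/K).$$

*Gluing.* Let $P=\sum_ew_eT_e$. Then

$$DP-\nabla f(x)=\sum_ew_e\big(DT_e-\nabla f(x)\big)+\sum_e\big(T_e-f(x)\big)Dw_e=O(L/K),$$

because the inactive terms vanish whatever their subcircuits compute. Choose $K$ to make this error at most $\varepsilon/2$.

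Finally, $P$ is a fixed polynomial in a constant number of quantities computed by ReLU gates. Replace its products using Lemma 4, adding at most $\varepsilon/2$ to the error. ∎

Applying Lemma 3 to the circuit of Lemma 5 solves the problem in Fact C. This proves the hardness in Fact A.

## References

* [APY] I. Anagnostides, I. Panageas, J. Yan. The complexity of Nash equilibrium in network congestion and coordination games. arXiv:2609.33225, 2026.
* [ARV] H. Ackermann, H. Röglin, B. Vöcking. On the impact of combinatorial structure on congestion games. *J. ACM* 55(6), 2008.
* [BR] Y. Babichenko, A. Rubinstein. Settling the complexity of Nash equilibrium in congestion games. STOC 2021.
* [DFI] A. Deligkas, M. Fasoulakis, S. D. Ioannidis. The complexity of KKT points of quadratic programs with polynomially-bounded coefficients. arXiv:2611.03945, 2026.
* [DP] C. Daskalakis, C. Papadimitriou. Continuous local search. SODA 2011.
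* [FGHS22] J. Fearnley, P. W. Goldberg, A. Hollender, R. Savani. The complexity of gradient descent: CLS = PPAD ∩ PLS. *J. ACM* 70(1), 2022.
* [FGHS25] J. Fearnley, P. W. Goldberg, A. Hollender, R. Savani. The complexity of computing KKT solutions of quadratic programs. *J. ACM* 72(5), 2025.
* [GKP] I. Gühring, G. Kutyniok, P. Petersen. Error bounds for approximations with deep ReLU neural networks in $W^{s,p}$ norms. arXiv:1902.07896, 2019.
* [K] M. W. Krentel. On finding and verifying locally optimal solutions. *SIAM J. Comput.* 19(4), 1990.
* [SY] A. A. Schäffer, M. Yannakakis. Simple local search problems that are hard to solve. *SIAM J. Comput.* 20(1), 1991.
* [Y] D. Yarotsky. Error bounds for approximations with deep ReLU networks. *Neural Networks* 94, 2017.
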